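\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumitem}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}}

\title{Explicit Boundary Energy Thresholds for Uniqueness and Regularity of Minimizing Harmonic Maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A minimizing harmonic map from the unit ball of $\R^3$ to $\Sp^2$ is unique and smooth if the Dirichlet energy of its boundary values is small enough. We ask how small it has to be. For boundary values in a great circle we find the exact answer to the uniqueness question: up to boundary energy $2\pi^3$ the minimizer is unique, smooth and planar, and there are data of energy arbitrarily close to $2\pi^3$ whose minimizers leave the plane and are not unique. For arbitrary boundary values we prove uniqueness and smoothness up to boundary energy $6\pi$, together with explicit gradient and convexity estimates. The least boundary energy that can produce a singularity therefore lies between $6\pi$ and $8\pi$.

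\medskip
\noindent\textbf{Keywords:} Harmonic maps, uniqueness, regularity, symmetry breaking, competing symmetries.

\noindent\textbf{MSC2020:} 58E20, 35A02, 35B65, 35J61.
\end{abstract}

\section{Introduction}\label{sec:intro}

Let $B$ be the unit ball of $\R^3$ and let $\varphi\in W^{1,2}(\partial B;\Sp^2)$. We consider minimizers of
\begin{equation}\label{def:E}
E(u)\coloneqq\int_B|\nabla u|^2\,dx
\end{equation}
among maps $u\in W^{1,2}(B;\Sp^2)$ with trace $\varphi$. They are the ground states of a strongly anchored nematic droplet in the one-constant Oseen--Frank model, and they are weakly harmonic, meaning that
\begin{equation}\label{eq:HM}
-\Delta u=|\nabla u|^2u\qquad\text{in }\mathcal D'(B).
\end{equation}
We measure the datum by its \emph{boundary energy}
\[
e(\varphi)\coloneqq\int_{\partial B}|\nabla_T\varphi|^2\,d\mathcal H^2 ,
\]
where $\nabla_T$ is the tangential gradient. Our aim is to find out how much boundary energy is needed for a minimizer to be singular, or for there to be more than one minimizer.

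Singularities of minimizers are isolated \cite{SU1} and have degree $\pm1$ \cite{BCL}. They are forced when $\deg\varphi\ne0$, which requires $e(\varphi)\ge8\pi$, with equality for the identity. They also occur for data of degree zero \cite{HL}, and even for data whose image has no area \cite{AL}. The linear law of Almgren and Lieb \cite{AL}, extended in \cite{MMS}, bounds their number by $C\,e(\varphi)$. Hence minimizers are smooth below some positive threshold. The proofs use compactness and give no value for it.

Uniqueness fails in general \cite{HKL,DM}. Struwe \cite{St98} proved it under a smallness condition, again with an unspecified constant. The classical explicit criteria for uniqueness and regularity require the image of $\varphi$ to lie in a hemisphere \cite{HKW,JK,SaSh}. No bound on $e(\varphi)$ implies this, because points have zero capacity in $\partial B$.

The simplest mechanism for non-uniqueness is \emph{escape into the third dimension}. If $\varphi$ takes values in a great circle, it has a harmonic extension with values in the same circle. When this planar extension is unstable, minimizers leave the plane and come in mirror pairs. This bifurcation is studied in \cite{BBCH} for radial data on an annulus and in \cite{INSZ} for general data. The stability criterion involves an eigenvalue that depends on the datum, and we are not aware of an earlier determination of the least boundary energy at which escape can occur.

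We show that this least energy is $2\pi^3$, and that for arbitrary data neither singularities nor non-uniqueness occur up to energy $6\pi$. The model for both results is Nitsche's uniqueness theorem for minimal discs \cite{Ni}, together with the stability estimates of Barbosa and do Carmo \cite{BdC}. There an integral bound on the boundary yields an eigenvalue bound for a conformal metric of bounded curvature. We use the conformal metric $|\nabla u|^2dx^2$ on $B$. Three points need attention.
\begin{enumerate}[label=(\roman*)]
\item The boundary area of this metric involves the normal derivative of $u$, which is not prescribed. The inner variation by dilations bounds the area by $2e(\varphi)$.
\item The energy \eqref{def:E} is not conformally invariant. However, by Bochner's formula and a refined Kato inequality, $w=|\nabla u|^{1/2}$ satisfies $-\Delta w\le\frac14w^5$, and $w$ is subharmonic if $u$ is planar. These inequalities and the boundary norm $\int_{\partial B}w^4$ \emph{are} conformally invariant. We exploit this with the competing symmetries method of Carlen and Loss \cite{CL}, which Hang, Wang and Yan \cite{HWY} applied to harmonic extensions.
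\item The inequality $-\Delta w\le\frac14w^5$ has arbitrarily large solutions with small boundary values. We rule them out by deforming $\varphi$ to a constant and following a branch of strictly stable harmonic maps.
\end{enumerate}

For general data we do not obtain the optimal constant. The following questions remain open.
\begin{itemize}
\item Is every minimizer with $e(\varphi)<8\pi$ smooth?
\item What is the exact uniqueness threshold for general data? By our results it lies in $[6\pi,2\pi^3]$.
\end{itemize}

\subsection{The Stability Constant}

Both results are proved by estimating one quantity.

\begin{definition}[Stability constant]
For $0\le V\in L^1(B)$ we set
\[
\Lambda(V)\coloneqq\sup\Bigl\{\int_BV\zeta^2\ :\ \zeta\in C_c^\infty(B),\ \int_B|\nabla\zeta|^2=1\Bigr\}.
\]
\end{definition}

If $\Lambda(V)<\infty$, Fatou's lemma gives $\int V\zeta^2\le\Lambda(V)\int|\nabla\zeta|^2$ for all $\zeta\in W^{1,2}_0(B)$. We have $\Lambda(1)=\pi^{-2}$, and by the H\"older and Sobolev inequalities
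\begin{equation}\label{eq:Lcont}
|\Lambda(V_1)-\Lambda(V_2)|\le C\|V_1-V_2\|_{L^{3/2}(B)}\qquad\text{for }V_1,V_2\in L^{3/2}(B).
\end{equation}
Throughout, $d(x)\coloneqq1-|x|^2$, and we regard $\Sp^1\subset\Sp^2\subset\Sp^m$ as equators. A map is \emph{planar} if it takes values in $\Sp^1\subset\mathbb C$.

\subsection{Main Results}

A planar datum can be written as $\varphi=e^{i\vartheta}$ with $\vartheta\in W^{1,2}(\partial B)$, see \cite{BBM}. We call $u_\varphi\coloneqq e^{i\theta}$, where $\theta$ is the harmonic extension of $\vartheta$, the \emph{planar extension} of $\varphi$. It is smooth in $B$ and solves \eqref{eq:HM}.

\begin{theorem}[Sharp threshold for escape]\label{thm:planar}\hfill
\begin{enumerate}
\item Let $\varphi\in W^{1,2}(\partial B;\Sp^1)$ satisfy $e(\varphi)\le2\pi^3$. Then $u_\varphi$ is the unique minimizer of \eqref{def:E} among $\Sp^2$-valued maps with trace $\varphi$.
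\item For every $c>2\pi^3$ there is $\varphi\in C^\infty(\partial B;\Sp^1)$ with $e(\varphi)<c$ that has at least two minimizers, and none of its minimizers is planar.
\end{enumerate}
\end{theorem}

\begin{theorem}[General data]\label{thm:general}
Let $\varphi\in W^{1,2}(\partial B;\Sp^2)$ satisfy $e(\varphi)\le6\pi$. Then \eqref{def:E} has exactly one minimizer $u$ with trace $\varphi$. It is smooth in $B$ and
\begin{equation}\label{eq:grad}
|\nabla u(x)|^2\le\frac{2\,e(\varphi)}{\pi\,(1-|x|^2)^2}\qquad\text{for all }x\in B.
\end{equation}
Moreover, for every $m\ge2$ and every $v\in W^{1,2}(B;\Sp^m)$ with trace $\varphi$,
\begin{equation}\label{eq:convex}
E(v)-E(u)\ge\Bigl(1-\frac{2\,e(\varphi)}{15\pi}\Bigr)\int_B|\nabla(v-u)|^2\ge\frac15\int_B|\nabla(v-u)|^2 .
\end{equation}
\end{theorem}

\begin{remark}[The cost of a singularity]
Let $e_*$ be the infimum of $e(\varphi)$ over all data that have a singular minimizer. Theorem~\ref{thm:general} and the minimizer $x/|x|$ of \cite{BCL} give
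\[
6\pi\le e_*\le8\pi .
\]
By Theorem~\ref{thm:planar}, planar data cannot produce a singularity up to energy $2\pi^3\approx19.7\,\pi$.
\end{remark}

\begin{remark}[Energy convexity]
In two dimensions an inequality of the form \eqref{eq:convex} holds for harmonic maps of small energy, by Colding and Minicozzi \cite{CM}. In \eqref{eq:convex} no smallness or regularity is required of $v$.
\end{remark}

\paragraph{Organization of the paper.}
Section~\ref{sec:conf} contains the scalar estimates obtained by symmetrization. In Section~\ref{sec:apriori} we turn them into a priori bounds for smooth harmonic maps. Theorem~\ref{thm:planar} is proved in Section~\ref{sec:planar} and Theorem~\ref{thm:general} in Section~\ref{sec:general}.

\section{Symmetrization and Conformal Invariance}\label{sec:conf}

This section concerns scalar functions only. Let $P$ be the harmonic extension operator of $B$, and let $G$ be the Green operator of $-\Delta$ with zero boundary values. For $0\le f\in L^4(\partial B)$ we define
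\begin{equation}\label{def:Wk}
W_0[f]\coloneqq0,\qquad W_{k+1}[f]\coloneqq Pf+\tfrac14\,G\bigl(W_k[f]^5\bigr).
\end{equation}
We show that constants are the worst data, among those of given $L^4$ norm, for the size of $W_k[f]$ and for $\Lambda((Pf)^4)$.

\subsection{Preliminaries}

Let $X$ be the Banach space of functions on $B$ with finite norm
\[
\|w\|_X\coloneqq\|w\|_{L^6(B)}+\|d^{1/2}w\|_{L^\infty(B)}.
\]

\begin{lemma}\label{lem:cont}
For every $k$, the map $f\mapsto W_k[f]$ is continuous from $L^4(\partial B)$ to $X$.
\end{lemma}

\begin{proof}
The operator $P$ is bounded from $L^4(\partial B)$ to $L^6(B)$, see \cite{HWY}. The Poisson kernel with pole $x$ has $L^{4/3}(\partial B)$ norm at most $Cd(x)^{-1/2}$. Hence $P\colon L^4(\partial B)\to X$ is bounded.

The operator $G$ is bounded from $L^{6/5}(B)$ to $W^{1,2}_0(B)\subset L^6(B)$. Its kernel is at most $|x-x'|^{-1}$. Splitting the integral at $|x-x'|=d(x)/4$ and using H\"older's inequality on the outer part, we get
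\[
d(x)^{1/2}|GF(x)|\le C\bigl(\|d^{5/2}F\|_{L^\infty}+\|F\|_{L^{6/5}}\bigr).
\]
So $(w_1,\dots,w_5)\mapsto G(w_1\cdots w_5)$ is a bounded multilinear map from $X^5$ to $X$. The lemma follows by induction.
\end{proof}

Let $H=\{(y,z):y\in\R^2,\ z>0\}$, and let $\sigma\colon H\to B$ be the M\"obius map that restricts to inverse stereographic projection on $\partial H$. Its conformal factor $|\sigma'|$ satisfies $d\circ\sigma=2z|\sigma'|$. For a function $w$ on $B$ or on $\partial B$ we write $w^\sigma\coloneqq|\sigma'|^{1/2}\,w\circ\sigma$ for its Kelvin transform. Then
\begin{equation}\label{eq:norms}
\|f^\sigma\|_{L^4(\R^2)}=\|f\|_{L^4(\partial B)},\quad
\|w^\sigma\|_{L^6(H)}=\|w\|_{L^6(B)},\quad
\|(2z)^{1/2}w^\sigma\|_{L^\infty(H)}=\|d^{1/2}w\|_{L^\infty(B)} .
\end{equation}
For Lipschitz $\zeta$ with compact support in $B$ we also have
\begin{equation}\label{eq:forms}
\int_H|\nabla\zeta^\sigma|^2=\int_B|\nabla\zeta|^2,\qquad
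\int_H(w^\sigma)^4(\zeta^\sigma)^2=\int_Bw^4\zeta^2 .
\end{equation}
The Kelvin transform carries $P$ and $G$ to the corresponding operators of $H$. With convolutions taken in the variable $y$, this reads
\begin{equation}\label{eq:conv}
(Pf)^\sigma(\cdot,z)=P_z*f^\sigma,\qquad
\bigl(G(w^5)\bigr)^\sigma(\cdot,z)=\int_0^\infty G_{z,z'}*w^\sigma(\cdot,z')^5\,dz',
\end{equation}
where
\[
P_z(y)=\frac{z}{2\pi(|y|^2+z^2)^{3/2}},\qquad
G_{z,z'}(y)=\frac1{4\pi}\biggl(\frac1{\sqrt{|y|^2+(z-z')^2}}-\frac1{\sqrt{|y|^2+(z+z')^2}}\biggr).
\]
Both kernels are positive, integrable and decreasing in $|y|$.

We write $h^*$ for the symmetric decreasing rearrangement of a function $h$ on $\R^2$, and $A^*$ for the centered disc with the area of a set $A$. For $0\le f\in L^4(\partial B)$ we define $Rf$ by $(Rf)^\sigma=(f^\sigma)^*$.

The theorem of Carlen and Loss \cite{CL}, \cite[Theorem 4.6]{LL} states the following. There is a rotation of $\partial B$ by a right angle, acting on functions by an operator $D$, such that for every $0\le f\in L^4(\partial B)$ the sequence $(RD)^jf$ converges in $L^4(\partial B)$ to the constant
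\[
c_f\coloneqq\Bigl(\frac1{4\pi}\int_{\partial B}f^4\Bigr)^{1/4}.
\]
We use it through the following immediate consequence.

\begin{lemma}[Competing symmetries]\label{lem:CL}
Let $\Phi$ be a continuous, rotation invariant functional on the nonnegative functions in $L^4(\partial B)$. If $\Phi(f)\le\Phi(Rf)$ for all $f$, then $\Phi(f)\le\Phi(c_f)$ for all $f$.
\end{lemma}

To check the hypothesis we use majorization, as is standard in comparison theorems for elliptic equations \cite{Ba}. Let $g,h\ge0$ belong to $L^p(\R^2)$ for some $1\le p<\infty$. We write $h\prec g$ if $g$ is symmetric nonincreasing and
\[
\int_Ah\le\int_{A^*}g\qquad\text{for all sets $A\subset\R^2$ of finite measure.}
\]
This relation is preserved by sums and by integration in a parameter.

\begin{lemma}\label{lem:major}
Suppose that $h\prec g$.
\begin{enumerate}[label=(\alph*)]
\item $\int h\eta\le\int g\eta^*$ for every $\eta\ge0$ vanishing at infinity.
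\item $h^q\prec g^q$ for $1\le q\le p$, and $\|h\|_{L^q}\le\|g\|_{L^q}$ for $1\le q\le\infty$.
\item $K*h\prec K*g$ for every symmetric nonincreasing $0\le K\in L^1(\R^2)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Taking the supremum over sets $A$ of given measure shows that $h^*\prec g$. The layer cake formula for $\eta^*$ then gives $\int h\eta\le\int h^*\eta^*\le\int g\eta^*$, which is (a). Part (b) is the Hardy--Littlewood--P\'olya theorem that convex increasing functions vanishing at $0$ preserve majorization, see \cite{Ba}. For (c), recall that the convolution of two symmetric nonincreasing functions is again symmetric nonincreasing. By the Riesz rearrangement inequality and (a),
\[
\int_AK*h\le\int h^*\,(K*\mathbf 1_{A^*})\le\int g\,(K*\mathbf 1_{A^*})=\int_{A^*}K*g.\qedhere
\]
\end{proof}

\subsection{The Linear Estimate}

\begin{proposition}\label{prop:linear}
For every $0\le f\in L^4(\partial B)$,
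\[
\Lambda\bigl((Pf)^4\bigr)\le\frac1{4\pi^3}\int_{\partial B}f^4 .
\]
\end{proposition}

\begin{proof}
The functional $\Phi(f)=\Lambda((Pf)^4)$ is rotation invariant. It is continuous by Lemma~\ref{lem:cont} and \eqref{eq:Lcont}.

Put $w=(Pf)^\sigma$ and $\widetilde w=(PRf)^\sigma$. By \eqref{eq:conv} and Lemma~\ref{lem:major}, $w(\cdot,z)^4\prec\widetilde w(\cdot,z)^4$ for all $z>0$. Given $\zeta\in C_c^\infty(H)$, let $\widetilde\zeta(\cdot,z)=|\zeta(\cdot,z)|^*$ be its Steiner symmetrization. This function is Lipschitz, has compact support in $H$, and satisfies $\int_H|\nabla\widetilde\zeta|^2\le\int_H|\nabla\zeta|^2$. By Lemma~\ref{lem:major}(a) and \eqref{eq:forms},
\[
\int_Hw^4\zeta^2\le\int_H\widetilde w^4\widetilde\zeta^2\le\Phi(Rf)\int_H|\nabla\zeta|^2 .
\]
Hence $\Phi(f)\le\Phi(Rf)$, and Lemma~\ref{lem:CL} gives $\Phi(f)\le\Phi(c_f)=c_f^4/\pi^2$.
\end{proof}

\subsection{The Nonlinear Estimate}

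\begin{lemma}\label{lem:exist}
Let $f\ge0$ and $\int_{\partial B}f^4\le12\pi$. Then $W_k[f]$ increases to a function $W[f]\in L^6(B)$ with
\[
W[f]=Pf+\tfrac14G\bigl(W[f]^5\bigr),\qquad W[f]^4\le12\,d^{-2}.
\]
\end{lemma}

\begin{proof}
By \eqref{def:Wk}, \eqref{eq:conv}, Lemma~\ref{lem:major} and induction on $k$,
\[
W_k[f]^\sigma(\cdot,z)\prec W_k[Rf]^\sigma(\cdot,z)\qquad\text{for almost every }z>0 .
\]
By Lemma~\ref{lem:major}(b) and \eqref{eq:norms}, neither $\|W_k[f]\|_{L^6}$ nor $\|d^{1/2}W_k[f]\|_{L^\infty}$ decreases when $f$ is replaced by $Rf$. Both functionals are rotation invariant, and they are continuous by Lemma~\ref{lem:cont}. By Lemma~\ref{lem:CL} they are at most their values at the constant $c_f\le3^{1/4}$.

The function
\[
U(x)=12^{1/4}(1+|x|^2)^{-1/2}
\]
solves $-\Delta U=\frac14U^5$ and equals $3^{1/4}$ on $\partial B$. By induction, $W_k[c_f]\le U$ for all $k$. Therefore
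\[
\|W_k[f]\|_{L^6}\le\|U\|_{L^6},\qquad\|d^{1/2}W_k[f]\|_{L^\infty}\le12^{1/4}.
\]
The sequence $W_k[f]$ is nondecreasing, again by induction, and monotone convergence finishes the proof.
\end{proof}

\begin{proposition}\label{prop:nonlinear}
Let $f$ be positive and Lipschitz on $\partial B$, with $a\coloneqq\int_{\partial B}f^4<12\pi$. Then $W=W[f]$ belongs to $W^{1,2}(B)$, has trace $f$, and is a positive weak solution of $-\Delta W=\frac14W^5$. Moreover,
\[
W^4\le\frac{a}{\pi d^2},\qquad\Lambda(W^4)\le\frac a{15\pi}.
\]
\end{proposition}

\begin{proof}
Write $f=\tau F$ with $\tau^4=a/(12\pi)<1$, so that $\int_{\partial B}F^4=12\pi$. For $0<s\le1$ put $Z_s=W[sF]$. Since $PF\in W^{1,2}(B)$ and $Z_s^5\in L^{6/5}(B)$, the function $Z_s$ is a positive weak solution in $W^{1,2}(B)$ with trace $sF$. In particular this holds for $W=Z_\tau$. Induction in \eqref{def:Wk} shows that
\begin{equation}\label{eq:scaling}
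Z_\tau\le\frac\tau s\,Z_s\quad\text{and}\quad Z_s\le Z_1\qquad\text{for }\tau\le s\le1 .
\end{equation}
Taking $s=1$ and using Lemma~\ref{lem:exist}, we obtain $W^4\le12\tau^4d^{-2}=a/(\pi d^2)$.

Now let $\tau<s<1$ and $h=Z_1-Z_s$. Then $h\ge(1-s)\min F>0$, and by convexity
\[
-\Delta h=\tfrac14(Z_1^5-Z_s^5)\ge\tfrac54Z_s^4\,h .
\]
Testing with $\zeta^2/h$, where $\zeta\in C_c^\infty(B)$, gives
\[
\frac54\int_BZ_s^4\zeta^2\le\int_B\Bigl(\frac{2\zeta}h\nabla\zeta\cdot\nabla h-\frac{\zeta^2}{h^2}|\nabla h|^2\Bigr)\le\int_B|\nabla\zeta|^2 .
\]
By \eqref{eq:scaling}, $\Lambda(W^4)\le\frac45(\tau/s)^4$. Letting $s\to1$ yields $\Lambda(W^4)\le\frac45\tau^4=a/(15\pi)$.
\end{proof}

\section{A Priori Estimates for Harmonic Maps}\label{sec:apriori}

We first record why a bound on $\Lambda(|\nabla u|^2)$ implies minimality and uniqueness. The underlying identity is well known, see for instance \cite{INSZ}.

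\begin{lemma}\label{lem:convex}
Let $u\in W^{1,2}(B;\Sp^2)$ be weakly harmonic with $\Lambda(|\nabla u|^2)<1$. For every $m\ge2$ and every $v\in W^{1,2}(B;\Sp^m)$ with the same trace,
\[
E(v)-E(u)\ge\bigl(1-\Lambda(|\nabla u|^2)\bigr)\int_B|\nabla(v-u)|^2 .
\]
In particular, $u$ is the unique minimizer for its trace.
\end{lemma}

\begin{proof}
The map $\eta=v-u$ lies in $W^{1,2}_0\cap L^\infty$ and satisfies $2u\cdot\eta=-|\eta|^2$. Testing \eqref{eq:HM} with $\eta$ gives
\[
E(v)-E(u)=\int_B|\nabla\eta|^2+2\int_B|\nabla u|^2\,u\cdot\eta=\int_B\bigl(|\nabla\eta|^2-|\nabla u|^2|\eta|^2\bigr).
\]
Now apply the definition of $\Lambda$ to each component of $\eta$.
\end{proof}

The normal derivative is controlled by the Pohozaev identity.

\begin{lemma}\label{lem:poho}
Let $u\in C^2(\overline B;\Sp^2)$ be harmonic with trace $\varphi$. Then $E(u)\le e(\varphi)$ and
\[
\int_{\partial B}|\nabla u|^2=2e(\varphi)-E(u).
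\]
\end{lemma}

\begin{proof}
Since $\Delta u$ is orthogonal to all first derivatives of $u$,
\[
\sum_i\partial_i\Bigl(|\nabla u|^2x_i-2\,\partial_iu\cdot(x\cdot\nabla)u\Bigr)=|\nabla u|^2 .
\]
Integration over $B$ gives $E(u)=e(\varphi)-\int_{\partial B}|\partial_\nu u|^2$, and both claims follow.
\end{proof}

For harmonic functions the next lemma is due to Stein and Weiss \cite{SW}. The refined Kato inequality for harmonic maps is also classical, see for instance \cite{Ok}. We give the proof because the constants matter.

\begin{lemma}\label{lem:bochner}
Let $u\colon B\to\Sp^2$ be a smooth harmonic map, let $\varepsilon>0$, and put $w_\varepsilon=(|\nabla u|^2+\varepsilon)^{1/4}$. Then
\[
-\Delta w_\varepsilon\le\tfrac14|\nabla u|^2\,w_\varepsilon .
\]
If $u$ is planar, then $w_\varepsilon$ is subharmonic.
\end{lemma}

\begin{proof}
Let $Q=|\nabla u|^2+\varepsilon$. Let $\lambda_1,\lambda_2$ be the singular values of $du\colon\R^3\to T_u\Sp^2$, and let $\nabla du$ be the covariant Hessian. Bochner's formula reads
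\[
\tfrac12\Delta Q=|\nabla du|^2-\sum_{i,j}\bigl(|\partial_iu|^2|\partial_ju|^2-(\partial_iu\cdot\partial_ju)^2\bigr)=|\nabla du|^2-2\lambda_1^2\lambda_2^2 .
\]
Fix a point and an orthonormal basis of $T_u\Sp^2$. The components of $du$ are vectors $p^1,p^2\in\R^3$. Those of $\nabla du$ are symmetric $3\times3$ matrices $M^1,M^2$, which are trace free because $u$ is harmonic. The operator norm of such a matrix is at most $\sqrt{2/3}$ times its Euclidean norm. Since $\nabla Q=2(M^1p^1+M^2p^2)$, we get
\[
|\nabla Q|^2\le\tfrac83|\nabla u|^2|\nabla du|^2\le\tfrac83\,Q\,|\nabla du|^2 .
\]
Consequently
\[
\Delta w_\varepsilon=\tfrac14Q^{-3/4}\Delta Q-\tfrac3{16}Q^{-7/4}|\nabla Q|^2\ge-\frac{\lambda_1^2\lambda_2^2}{Q}\,w_\varepsilon .
\]
Finally, $\lambda_1^2\lambda_2^2\le\frac14|\nabla u|^4\le\frac14|\nabla u|^2Q$, and $\lambda_1\lambda_2=0$ if $u$ is planar.
\end{proof}

We can now show that a bound on the stability constant improves itself.

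\begin{proposition}[Gap estimate]\label{prop:gap}
Let $u\in C^2(\overline B;\Sp^2)$ be harmonic with trace $\varphi$. If $e(\varphi)<6\pi$ and $\Lambda(|\nabla u|^2)<\frac45$, then
\begin{equation}\label{eq:gap}
|\nabla u|^2\le\frac{2e(\varphi)}{\pi d^2}\qquad\text{and}\qquad\Lambda(|\nabla u|^2)\le\frac{2e(\varphi)}{15\pi}.
\end{equation}
\end{proposition}

\begin{proof}
Let $w=|\nabla u|^{1/2}$, let $w_\varepsilon\in C^1(\overline B)$ be as in Lemma~\ref{lem:bochner}, and put $f=w_\varepsilon|_{\partial B}$. By Lemma~\ref{lem:poho},
\[
\int_{\partial B}f^4\le2e(\varphi)+4\pi\varepsilon<12\pi
\]
for small $\varepsilon$. Let $W=W[f]$ be given by Proposition~\ref{prop:nonlinear}. Then $\zeta=(w_\varepsilon-W)_+$ belongs to $W^{1,2}_0(B)$, and Lemma~\ref{lem:bochner} gives
\[
\int_B|\nabla\zeta|^2\le\frac14\int_B(w^4w_\varepsilon-W^5)\,\zeta .
\]
On the set $\{\zeta>0\}$ we have
\[
w^4w_\varepsilon-W^5=w^4\zeta+W(w^4-W^4)\le5w^4\zeta .
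\]
Indeed, $W(w^4-W^4)$ is nonpositive where $w\le W$, and it is at most $4w^4(w-W)\le4w^4\zeta$ where $w>W$. It follows that
\[
\int_B|\nabla\zeta|^2\le\tfrac54\,\Lambda(|\nabla u|^2)\int_B|\nabla\zeta|^2 ,
\]
so $\zeta=0$. Hence $|\nabla u|^2\le W^4$. We conclude by applying the bounds of Proposition~\ref{prop:nonlinear} and letting $\varepsilon\to0$.
\end{proof}

\section{The Threshold for Escape}\label{sec:planar}

For planar maps only the linear estimate is needed. It is attained when the phase is a Newtonian potential with pole outside the ball. The remaining loss, the term $E(u)$ in Lemma~\ref{lem:poho}, disappears as the pole approaches $\partial B$.

\begin{proof}[Proof of Theorem~\ref{thm:planar}]
\textit{Step 1: Uniqueness up to $2\pi^3$.}
We claim that every planar datum $\varphi=e^{i\vartheta}$ satisfies
\begin{equation}\label{eq:planarL}
\Lambda(|\nabla u_\varphi|^2)\le\frac{2e(\varphi)-E(u_\varphi)}{4\pi^3}.
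\end{equation}
If $\vartheta$ is smooth, then $u_\varphi$ is smooth on $\overline B$. By Lemma~\ref{lem:bochner} and the maximum principle, $|\nabla u_\varphi|^2\le w_\varepsilon^4\le(Pf)^4$ with $f=w_\varepsilon|_{\partial B}$. Proposition~\ref{prop:linear} and Lemma~\ref{lem:poho} give \eqref{eq:planarL} as $\varepsilon\to0$.

In general we approximate $\vartheta$ in $W^{1,2}(\partial B)$ by smooth functions. Their harmonic extensions converge in $W^{1,2}(B)$. So the right-hand side of \eqref{eq:planarL} converges, as does $\int_B|\nabla u_\varphi|^2\zeta^2$ for each $\zeta\in C_c^\infty(B)$. This proves the claim.

If $e(\varphi)\le2\pi^3$, the right-hand side of \eqref{eq:planarL} is less than $1$, because $E(u_\varphi)>0$ unless $\varphi$ is constant. Lemma~\ref{lem:convex} gives the first assertion.

\medskip
\textit{Step 2: Unstable planar extensions.}
Let $\delta>0$ and let $p\in\R^3$ with $\rho\coloneqq|p|>1$. Set
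\[
r=\frac1{\rho^2-1},\qquad t=\frac{(1+\delta)\pi}{r},\qquad\theta(x)=\frac t{|x-p|},\qquad\varphi=e^{i\theta}|_{\partial B}.
\]
The function $\theta$ is harmonic near $\overline B$. Hence $u_\varphi=e^{i\theta}$ and $|\nabla u_\varphi|^2=t^2|x-p|^{-4}$.

The inversion in the unit sphere centered at $p$ has conformal factor $|x-p|^{-2}$ and maps $B$ onto a ball of radius $r$. The associated Kelvin transform preserves the Dirichlet integral of test functions and turns the weight $|x-p|^{-4}$ into the weight $1$. Therefore
\[
\Lambda(|\nabla u_\varphi|^2)=\frac{t^2r^2}{\pi^2}=(1+\delta)^2,\qquad
\int_{\partial B}|\nabla u_\varphi|^2=4\pi r^2t^2=4\pi^3(1+\delta)^2 .
\]
Since $B\subset\{|x-p|>\rho-1\}$, we also have $E(u_\varphi)\le4\pi t^2/(\rho-1)$. Lemma~\ref{lem:poho} now yields
\[
e(\varphi)\le2\pi^3(1+\delta)^2\bigl(1+(\rho-1)(\rho+1)^2\bigr).
\]
This is less than $c$ if $\delta$ and $\rho-1$ are small.

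\medskip
\textit{Step 3: Symmetry breaking.}
Since $\Lambda(|\nabla u_\varphi|^2)>1$, there is $\zeta\in C_c^\infty(B)$ with $\int|\nabla\zeta|^2<\int|\nabla u_\varphi|^2\zeta^2$. The maps $v_s=(\cos(s\zeta)\,u_\varphi,\ \sin(s\zeta))$ take values in $\Sp^2$ and have trace $\varphi$. For small $s\neq0$,
\[
E(v_s)-E(u_\varphi)=\int_B\bigl(s^2|\nabla\zeta|^2-\sin^2(s\zeta)\,|\nabla u_\varphi|^2\bigr)<0 .
\]
On the other hand, $u_\varphi$ has the least energy among planar maps with trace $\varphi$. Indeed, by \cite{BBM} every such map is $e^{i\theta'}$ with $\theta'\in W^{1,2}(B)$. The trace of $\theta'-\theta$ lies in $W^{1/2,2}(\partial B;2\pi\mathbb Z)$ and is therefore constant, so Dirichlet's principle applies.

Thus no minimizer is planar. A minimizer exists by the direct method, and changing the sign of its third component gives a different one.
\end{proof}

\section{Excluding Defects for General Data}\label{sec:general}

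It remains to remove the hypothesis $\Lambda(|\nabla u|^2)<\frac45$ from Proposition~\ref{prop:gap}. We fix $\alpha\in(0,1)$ and use two known results.

\begin{enumerate}[label=(\Alph*)]
\item\label{fact:SU} \emph{Boundary regularity} \cite{SU2}. A minimizer of \eqref{def:E} with smooth trace is of class $C^{2,\alpha}$ in a neighborhood of $\partial B$ in $\overline B$.
\item\label{fact:flow} \emph{Heat flow below the bubbling energy} \cite{St85}. Let $\varphi\in W^{1,2}(\partial B;\Sp^2)$ with $e(\varphi)<8\pi$. The harmonic map flow on $\partial B$ has a solution $(\psi_t)_{t>0}$ that is smooth for $t>0$, converges to $\varphi$ in $L^2$ as $t\to0$, and satisfies
\[
e(\psi_t)+2\int_0^t\!\!\int_{\partial B}|\partial_s\psi_s|^2\le e(\varphi).
\]
It is smooth up to $t=0$ if $\varphi$ is smooth. Along a sequence $t_j\to\infty$ it converges weakly in $W^{2,2}$ to a constant map.
\end{enumerate}

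Statement \ref{fact:flow} is Struwe's theorem combined with the fact that a nonconstant harmonic map $\Sp^2\to\Sp^2$ has energy at least $8\pi$. This excludes bubbling in finite or infinite time, as well as nonconstant limits.

\begin{lemma}\label{lem:limit}
Let $e_0\le6\pi$. Let $u_j\in C^2(\overline B;\Sp^2)$ be harmonic maps satisfying \eqref{eq:gap}, whose traces $\varphi_j$ satisfy $e(\varphi_j)\le e_0$ and converge to $\varphi$ in $L^2(\partial B)$. Then $\varphi$ has a unique minimizer $u$. It is smooth in $B$ and
\[
|\nabla u|^2\le\frac{2e_0}{\pi d^2},\qquad\Lambda(|\nabla u|^2)\le\frac{2e_0}{15\pi}.
\]
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:poho}, $E(u_j)\le e_0$. A subsequence converges weakly in $W^{1,2}$ and strongly in $L^2$ to a map $u\in W^{1,2}(B;\Sp^2)$ with trace $\varphi$. For sphere-valued maps, \eqref{eq:HM} is equivalent to $\operatorname{div}(u\times\nabla u)=0$, and this equation passes to the limit. Both bounds pass to the limit by weak lower semicontinuity. So $u$ is a locally Lipschitz solution of \eqref{eq:HM} and hence smooth. It is the unique minimizer by Lemma~\ref{lem:convex}.
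\end{proof}

\begin{proposition}\label{prop:smooth}
Let $\varphi\in C^\infty(\partial B;\Sp^2)$ satisfy $e(\varphi)<6\pi$. Then $\varphi$ has a harmonic extension $u\in C^{2,\alpha}(\overline B;\Sp^2)$ satisfying \eqref{eq:gap}.
\end{proposition}

\begin{proof}
\textit{Step 1: A path of boundary data.}
We follow the flow \ref{fact:flow} from $\varphi$ up to a large time $t_j$. By the compact embeddings of $W^{2,2}(\partial B)$, the map $\psi_{t_j}$ is close to a constant $q\in\Sp^2$, both uniformly and in $W^{1,2}$. The radial projection to $\Sp^2$ of the segment from $\psi_{t_j}$ to $q$ is therefore a path of smooth maps of small energy. Reversing the direction, we obtain smooth maps $\varphi_s$, $0\le s\le1$, depending continuously on $s$ in $C^{2,\alpha}$, with
\[
\varphi_0\equiv q,\qquad\varphi_1=\varphi,\qquad e_0\coloneqq\max_se(\varphi_s)<6\pi .
\]
Let $I$ be the set of $s\in[0,1]$ such that $\varphi_s$ has a harmonic extension $u\in C^{2,\alpha}(\overline B;\Sp^2)$ with $\Lambda(|\nabla u|^2)<\frac45$. Then $0\in I$. By Proposition~\ref{prop:gap}, it suffices to show that $I$ is open and closed in $[0,1]$.

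\medskip
\textit{Step 2: $I$ is closed.}
Let $s_j\in I$ converge to $s$. The corresponding extensions satisfy \eqref{eq:gap} by Proposition~\ref{prop:gap}. By Lemma~\ref{lem:limit}, the minimizer $u$ with trace $\varphi_s$ is smooth in $B$, and $\Lambda(|\nabla u|^2)\le2e_0/(15\pi)<\frac45$. By \ref{fact:SU} it belongs to $C^{2,\alpha}(\overline B)$. Hence $s\in I$.

\medskip
\textit{Step 3: $I$ is open.}
Let $s_0\in I$, with extension $u$, and let $\Pi_u$ be the pointwise orthogonal projection onto $T_u\Sp^2$. Let $Y^k$ be the space of fields $\xi\in C^{k,\alpha}(\overline B;\R^3)$ with $\xi\cdot u=0$, and let $Y^2_0\subset Y^2$ consist of those vanishing on $\partial B$. For small $h\in C^{2,\alpha}(\overline B;\R^3)$ and small $\xi\in Y_0^2$ we define
\[
v=\frac{u+h+\xi}{|u+h+\xi|},\qquad\mathcal F(h,\xi)=\Pi_u\bigl(\Delta v+|\nabla v|^2v\bigr)\in Y^0 .
\]
The vector $\Delta v+|\nabla v|^2v$ is orthogonal to $v$, and $\Pi_u$ is injective on $v^\perp$ when $u\cdot v>0$. So $\mathcal F(h,\xi)=0$ if and only if $v$ is harmonic.

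The map $\mathcal F$ is smooth and $\mathcal F(0,0)=0$. Its derivative in $\xi$ at $(0,0)$ is $L\xi=\Pi_u(\Delta\xi+|\nabla u|^2\xi)$. In an orthonormal frame of $u^\perp$, this is a linear system with principal part $\Delta$ and $C^{0,\alpha}$ coefficients. Furthermore,
\[
-\int_B\xi\cdot L\xi=\int_B\bigl(|\nabla\xi|^2-|\nabla u|^2|\xi|^2\bigr)\ge\frac15\int_B|\nabla\xi|^2\qquad\text{for }\xi\in Y_0^2 .
\]
By Schauder theory and the Fredholm alternative, $L\colon Y_0^2\to Y^0$ is an isomorphism. We apply the implicit function theorem with $h=P(\varphi_s-\varphi_{s_0})$. For $s$ near $s_0$ it gives harmonic maps with trace $\varphi_s$ that tend to $u$ in $C^{2,\alpha}(\overline B)$ as $s\to s_0$. By \eqref{eq:Lcont}, $s\in I$ for all $s$ close enough to $s_0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
The case of constant $\varphi$ is trivial, so assume that $0<e(\varphi)\le6\pi$. Let $\psi_t$ be the flow \ref{fact:flow}. Then $e(\psi_t)<e(\varphi)$ for every $t>0$. Otherwise the flow would be stationary on $(0,t)$, and $\varphi$ would be a nonconstant harmonic map $\Sp^2\to\Sp^2$ of energy below $8\pi$.

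Proposition~\ref{prop:smooth} therefore applies to each of the maps $\varphi_j=\psi_{1/j}$. By Lemma~\ref{lem:limit} with $e_0=e(\varphi)$, the datum $\varphi$ has a unique minimizer $u$. It is smooth in $B$, it satisfies \eqref{eq:grad}, and $\Lambda(|\nabla u|^2)\le2e(\varphi)/(15\pi)$. Inequality \eqref{eq:convex} now follows from Lemma~\ref{lem:convex}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AL} F.~J. Almgren, Jr. and E.~H. Lieb, Singularities of energy minimizing maps from the ball to the sphere: examples, counterexamples, and bounds, \emph{Ann. of Math.} 128 (1988), 483--530.

\bibitem{Ba} A.~Baernstein II, \emph{Symmetrization in Analysis}, Cambridge University Press, 2019.

\bibitem{BdC} J.~L. Barbosa and M.~do Carmo, Stability of minimal surfaces and eigenvalues of the Laplacian, \emph{Math. Z.} 173 (1980), 13--28.

\bibitem{BBCH} F.~Bethuel, H.~Brezis, B.~D. Coleman and F.~H\'elein, Bifurcation analysis of minimizing harmonic maps describing the equilibrium of nematic phases between cylinders, \emph{Arch. Rational Mech. Anal.} 118 (1992), 149--168.

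\bibitem{BBM} J.~Bourgain, H.~Brezis and P.~Mironescu, Lifting in Sobolev spaces, \emph{J. Anal. Math.} 80 (2000), 37--86.

\bibitem{BCL} H.~Brezis, J.-M. Coron and E.~H. Lieb, Harmonic maps with defects, \emph{Comm. Math. Phys.} 107 (1986), 649--705.

\bibitem{CL} E.~A. Carlen and M.~Loss, Extremals of functionals with competing symmetries, \emph{J. Funct. Anal.} 88 (1990), 437--456.

\bibitem{CM} T.~H. Colding and W.~P. Minicozzi II, Width and finite extinction time of Ricci flow, \emph{Geom. Topol.} 12 (2008), 2537--2586.

\bibitem{DM} A.~Detaille and K.~Mazowiecka, Generic non-uniqueness of minimizing harmonic maps from a ball to a sphere, arXiv:2403.12662.

\bibitem{HWY} F.~Hang, X.~Wang and X.~Yan, Sharp integral inequalities for harmonic functions, \emph{Comm. Pure Appl. Math.} 61 (2008), 54--95.

\bibitem{HKL} R.~Hardt, D.~Kinderlehrer and F.-H. Lin, The variety of configurations of static liquid crystals, in \emph{Variational Methods (Paris, 1988)}, Birkh\"auser, 1990, 115--131.

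\bibitem{HL} R.~Hardt and F.-H. Lin, A remark on $H^1$ mappings, \emph{Manuscripta Math.} 56 (1986), 1--10.

\bibitem{HKW} S.~Hildebrandt, H.~Kaul and K.-O. Widman, An existence theorem for harmonic mappings of Riemannian manifolds, \emph{Acta Math.} 138 (1977), 1--16.

\bibitem{INSZ} R.~Ignat, L.~Nguyen, V.~Slastikov and A.~Zarnescu, On the uniqueness of minimisers of Ginzburg--Landau functionals, \emph{Ann. Sci. \'Ec. Norm. Sup\'er.} 53 (2020), 589--613.

\bibitem{JK} W.~J\"ager and H.~Kaul, Uniqueness and stability of harmonic maps and their Jacobi fields, \emph{Manuscripta Math.} 28 (1979), 269--291.

\bibitem{LL} E.~H. Lieb and M.~Loss, \emph{Analysis}, 2nd ed., American Mathematical Society, 2001.

\bibitem{MMS} K.~Mazowiecka, M.~Mi\'skiewicz and A.~Schikorra, On the size of the singular set of minimizing harmonic maps, \emph{Mem. Amer. Math. Soc.}; arXiv:1811.00515.

\bibitem{Ni} J.~C.~C. Nitsche, A new uniqueness theorem for minimal surfaces, \emph{Arch. Rational Mech. Anal.} 52 (1973), 319--329.

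\bibitem{Ok} T.~Okayasu, Regularity of minimizing harmonic maps into $S^4$, $S^5$ and symmetric spaces, \emph{Math. Ann.} 298 (1994), 193--205.

\bibitem{SaSh} E.~Sandier and I.~Shafrir, On the uniqueness of minimizing harmonic maps to a closed hemisphere, \emph{Calc. Var. Partial Differential Equations} 2 (1994), 113--122.

\bibitem{SU1} R.~Schoen and K.~Uhlenbeck, A regularity theory for harmonic maps, \emph{J. Differential Geom.} 17 (1982), 307--335.

\bibitem{SU2} R.~Schoen and K.~Uhlenbeck, Boundary regularity and the Dirichlet problem for harmonic maps, \emph{J. Differential Geom.} 18 (1983), 253--268.

\bibitem{SW} E.~M. Stein and G.~Weiss, On the theory of harmonic functions of several variables I, \emph{Acta Math.} 103 (1960), 25--62.

\bibitem{St85} M.~Struwe, On the evolution of harmonic mappings of Riemannian surfaces, \emph{Comment. Math. Helv.} 60 (1985), 558--581.

\bibitem{St98} M.~Struwe, Uniqueness of harmonic maps with small energy, \emph{Manuscripta Math.} 96 (1998), 463--486.

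\end{thebibliography}

\end{document}
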